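# Surjective isometries of symmetric spaces without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the surjective isometries between complex symmetric quasi-Banach spaces over semifinite von Neumann algebras that are atomless, or atomic with atoms of equal trace. Unless the closure of the unit ball is an $L_2$-ball, every linear surjective isometry has the form $x\mapsto uJ(wx)$, with $u$ unitary, $J$ a Jordan $*$-isomorphism and $w$ a central weight. The weight is a scalar unless the space is a renormed $L_p$-space. We assume no convexity, order continuity, Fatou property or $\sigma$-finiteness, and we also describe the nonlinear isometries. The proof uses no linear functionals.

## 1. Introduction

Let $(\mathcal M,\tau)$ be a von Neumann algebra with a faithful normal semifinite trace. Let $S(\mathcal M,\tau)$ be the algebra of $\tau$-measurable operators, $\mu(x)$ the singular value function, and $\mathcal F$ the set of bounded operators whose support has finite trace.

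A *symmetric space* is a complex linear space $\mathcal F\subset X\subset S(\mathcal M,\tau)$ with a complete quasi-norm such that
$$y\in X,\quad \mu(x)\le\mu(y)\qquad\Longrightarrow\qquad x\in X,\quad \|x\|\le\|y\|.$$
We call $(\mathcal M,\tau)$ *resonant* if it is atomless, or atomic with all minimal projections of the same trace. This covers rearrangement-invariant function spaces, symmetric sequence spaces and operator ideals. An *isometry* is any map with $\|Tx-Ty\|=\|x-y\|$.

### Previous results

Describing the surjective isometries of symmetric spaces is a problem going back to Banach. For complex *Banach* spaces it was solved by Zaidenberg [Z] for function spaces, Arazy [A] for separable sequence spaces, Sourour [So] for separable ideals, and Yeadon [Y] for noncommutative $L_p$-spaces. Over resonant algebras, the most general results are:

- Huang and Sukochev [HS], for order continuous norms;
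- Fang, Guo, Huang and Sukochev [F2], for strongly symmetric norms with the Fatou property over $\sigma$-finite algebras.

Real Banach spaces are treated in [KR, GH]. These general theorems rely on support functionals, whereas a quasi-Banach symmetric space may have no nonzero continuous functional at all.

For quasi-norms, the results known to us concern particular families or particular maps. These include $L_p$ for $p<1$ [La, Sh] and order-preserving isometries [HSZ]. Fang, Gao, Huang and Sukochev [F1] treated Marcinkiewicz sequence spaces, weak $\ell_p$-ideals, weak $L_p$ for $p>1$, and positive isometries of certain Marcinkiewicz spaces. They left atomless weak $L_p$, $p\le1$, open. Wang and Luo [WL] settled that case for $\sigma$-finite algebras, and also treated weak $L_p$ for all finite traces.

### Results

We solve the problem for all complex symmetric quasi-Banach spaces over resonant algebras. Call $X$ *Euclidean* if the closure of its unit ball is a ball of $L_2(\mathcal M,\tau)$ centred at $0$. If the unit ball is closed, as it is for norms and $p$-norms, this just means that $X=L_2$ with a proportional norm.

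**Theorem A.** *Let $X$ and $Y$ be symmetric spaces over resonant algebras $(\mathcal M,\tau)$ and $(\mathcal N,\nu)$, with $X$ not Euclidean. Every surjective isometry $T:X\to Y$ has the form*
$$T(x)=T(0)+u\,J\big(w\,(zx+(1-z)x^*)\big),\qquad x\in X. \tag{1}$$
*Here $u\in\mathcal N$ is unitary, $J:\mathcal M\to\mathcal N$ is a Jordan $*$-isomorphism, $w$ is a positive nonsingular operator affiliated with the centre of $\mathcal M$, and $z\in\mathcal M$ is a central projection. If $T$ is complex-linear, then $T(x)=uJ(wx)$.*

The map $J$ is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism [K]. It therefore extends to locally measurable operators, and (1) is read in that algebra. For function spaces, Theorem A says that linear surjective isometries are weighted compositions.

**Theorem B.** *Let $X$ be a non-Euclidean symmetric space over a resonant algebra, and let $D$ be a bounded real-linear operator on $X$. Then $e^{tD}$ is an isometry for all $t\in\mathbb R$ if and only if $Dx=ax+xb$ for some skew-adjoint $a,b\in\mathcal M$.*

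Say that $X$ is *of type $L_p$*, $0<p\le\infty$, if its quasi-norm is equivalent to $\|\cdot\|_p$ on $\mathcal F$. For $p<\infty$ this forces $X=L_p$ (Lemma 2.3).

**Theorem C.** *In Theorem A, at least one of the following holds.*

1. *The weight $w$ is a scalar, and $\nu\circ J=\lambda\tau$ for a scalar $\lambda>0$.*
2. *The algebra $\mathcal M$ is atomless, $X$ is of type $L_p$ for some $0<p\le\infty$, and $T-T(0)$ is a scalar multiple of an isometry for $\|\cdot\|_p$.*

For the spaces studied in [F1, WL] we can also drop all assumptions on the algebras. Let $\Phi:(0,\infty)\to(0,\infty)$ be nondecreasing with $\sup_t\Phi(2t)/\Phi(t)<\infty$. The Marcinkiewicz space $M_\Phi(\mathcal M,\tau)$ has quasi-norm $\sup_t\Phi(t)\mu(t;x)$. The choice $\Phi(t)=t^{1/p}$ gives $L_{p,\infty}$.

**Theorem D.** *Over arbitrary semifinite algebras, every surjective isometry between Marcinkiewicz spaces has the form (1). For $0<p<\infty$, the surjective isometries $L_{p,\infty}(\mathcal M,\tau)\to L_{p,\infty}(\mathcal N,\nu)$ are exactly the maps (1) with $\nu\circ J=\lambda\tau$ and $w=\lambda^{-1/p}$ for some $\lambda>0$.*

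To our knowledge, Theorems A–C are new for quasi-Banach spaces even in the commutative case. For Banach spaces they remove the regularity hypotheses of [HS, F2]. Section 7 derives an isometric classification. Spaces of real-valued functions are not treated here.

The hypotheses of Theorem A are needed. Resonance cannot be dropped, by an example in [HS]. The closure in the definition of "Euclidean" is also necessary. On $L_2(0,1)$ put $\|f\|=\|f\|_2$ for bounded $f$ and $\|f\|=2\|f\|_2$ otherwise. This is a symmetric quasi-norm, and $f\mapsto f-2\int f$ is an isometry not of the form (1).

### Method

The plan of first finding the generators of isometry groups is due to Lumer [Lu], and is used in [So, HS]. The principle that off-diagonal generators produce Hilbertian pieces is familiar for Banach spaces [KW]. The new step is to prove such a principle without duality.

Commutator identities show that the odd powers of an off-diagonal generator are again generators. A quasi-Banach substitute for Sinclair's theorem [Si] then gives a continuous odd functional calculus, like the one for JB\*-triples. This calculus produces exact Euclidean rotations, and symmetry spreads them over the whole space.

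## 2. Preliminaries

We use standard facts on projections, traces and measurable operators from [T, FK, DPS]. Write $l(x)$ and $r(x)$ for the left and right supports, and $x\perp y$ if $l(x)l(y)=r(x)r(y)=0$.

Put $d_x(\lambda)=\tau(1_{(\lambda,\infty)}(|x|))$. Then $\mu(x)\le\mu(y)$ if and only if $d_x\le d_y$. Moreover:

- $d_{x+y}(\lambda+\lambda')\le d_x(\lambda)+d_y(\lambda')$;
- $d_{axb}\le d_x$ for contractions $a,b\in\mathcal M$;
- $d_{x+y}=d_x+d_y$ if $x\perp y$.

Let $K$ be a constant with $\|x+y\|\le K(\|x\|+\|y\|)$. A quasi-norm need not be continuous, so we put
$$\|x\|_*=\inf\{\liminf_n\|x_n\|:\ x_n\to x\text{ in }X\}.$$
This is a lower semicontinuous quasi-norm with $K^{-1}\|x\|\le\|x\|_*\le\|x\|$. Its unit ball is the closure of the original one. It is preserved by real-linear surjective isometries, and it inherits the inequality $\|axb\|_*\le\|a\|_\infty\|x\|_*\|b\|_\infty$.

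Write $L_ax=ax$ and $R_bx=xb$.

**Lemma 2.1.** *For either quasi-norm, $L_a$ has operator quasi-norm $\|a\|_\infty$. A bounded complex-linear operator $A$ on $X$ that commutes with every $R_b$ equals $L_a$ for some $a\in\mathcal M$. The same holds with left and right interchanged.*

*Proof.* If $f\le1_{(\lambda,\infty)}(|a|)$ is a $\tau$-finite projection, then $f=baf$ for some $b$ with $\|b\|_\infty\le1/\lambda$. Hence $\|af\|\ge\lambda\|f\|$, and likewise for $\|\cdot\|_*$. This gives the first claim.

For a $\tau$-finite projection $e$ put $a_e=A(e)=a_ee$. If $f\le e$, then $a_ef=A(f)=a_f$. The preceding estimate therefore shows that $\|a_e\|_\infty\le\|A\|$. A weak\* cluster point $a$ of the net $(a_e)$ satisfies $ae=a_e$ for all $e$. So $Ax=A(l(x))x=ax$ for $x\in\mathcal F$.

Now let $x\in X$. For every $\tau$-finite projection $f$ with $xf$ bounded, we have $(Ax)f=A(xf)=axf$. These projections have supremum $1$, so $Ax=ax$. ∎

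The next lemma shows that $\|\cdot\|_*$ retains enough symmetry. It is trivial when the unit ball of $X$ is closed.

**Lemma 2.2.** *Let $\mathcal M$ be resonant and let $y\in X$ satisfy $\tau(r(y))<\infty$. If $h_1,h_2\in\mathcal F$ are both orthogonal to $y$ and $\mu(h_2)\le\mu(h_1)$, then $\|y+h_2\|_*\le\|y+h_1\|_*$.*

*Proof.* Choose $x_n=y+h_1+z_n$ with $z_n\to0$ and $\|x_n\|\to\|y+h_1\|_*$. Choose positive $\varepsilon_n\to0$ with $\|z_n\|\le\varepsilon_n^2$. The projection $1_{(\varepsilon_n,\infty)}(|z_n|)$ has quasi-norm at most $\varepsilon_n$. So its trace $\delta_n$ tends to $0$, and in the atomic case $\delta_n=0$ eventually. We consider only large $n$.

Let $y_n'=l(y)x_nr(y)=y+l(y)z_nr(y)$, with polar decomposition $v_n|y_n'|$. Put $y_n=v_n(|y_n'|-2\varepsilon_n)_+$. Then $y_n\to y$, because $r(y)\in X$. Also
$$d_{y_n}(\lambda)\le\min\{d_{x_n}(\lambda),\ d_y(\lambda+\varepsilon_n)+\delta_n\}.$$

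Write $h_2=v|h_2|$. Choose a projection $f_n\le r(h_2)$ of trace $\min\{2\delta_n,\tau(r(h_2))\}$ lying between $1_{(t,\infty)}(|h_2|)$ and $1_{[t,\infty)}(|h_2|)$ for some $t$. Splitting it in halves gives $\|f_n\|\le2K\varepsilon_n$. Thus $k_n=v(|h_2|-\varepsilon_n)_+(1-f_n)$ tends to $h_2$, and
$$d_{k_n}(\lambda)=\big(d_{h_2}(\lambda+\varepsilon_n)-2\delta_n\big)_+.$$

We have $y_n\perp k_n$. If $d_{k_n}(\lambda)=0$, then $d_{y_n+k_n}(\lambda)\le d_{x_n}(\lambda)$. Otherwise,
$$d_{y_n+k_n}(\lambda)\le d_{y+h_1}(\lambda+\varepsilon_n)-\delta_n\le d_{x_n}(\lambda).$$
So $\|y_n+k_n\|\le\|x_n\|$. Let $n\to\infty$. ∎

Put $\chi_s=1_{(0,s)}$. A *step function* is a finite disjoint sum $g=\bigoplus_jc_j\chi_{s_j}$ with $c_j>0$. Its *length* is $\ell(g)=\sum_js_j$. If $x\in\mathcal F$ has the same distribution as $g$, we write $\|g\|=\|x\|$ and $\|g\|_*=\|x\|_*$. Over a resonant algebra this is unambiguous, by Lemma 2.2 with $y=0$.

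In the atomless case, call $g$ *basic* if all $s_j$ are rational and $\ell(g)<\tau(1)$. In the atomic case, call $g$ basic if all $s_j$ equal the trace of an atom and $\ell(g)\le\tau(1)$.

**Lemma 2.3.** *Let $\mathcal M$ be resonant, $0<p<\infty$ and $c_1>0$. If $c_1\|g\|_p\le\|g\|_*\le c_2\|g\|_p$ for all basic $g$, then $X=L_p(\mathcal M,\tau)$ and the same inequalities hold on $X$.*

*Proof.* Let $\mathcal F_0$ be the set of $x$ for which $\mu(x)$ is basic. By the spectral theorem, $\mathcal F_0$ is dense in $L_p$, and
$$\|x\|_p=\sup\{\|ax\|_p:\ \|a\|_\infty\le1,\ ax\in\mathcal F_0\}.$$
Hence $c_1\|x\|_p\le\|x\|_*$ on $X$.

Each $x\in\mathcal F$ is a sum of two elements whose singular value functions are dominated by basic functions of $L_p$-quasi-norm at most $2\|x\|_p$. So $\|x\|_*\le C\|x\|_p$ on $\mathcal F$.

Given $x\in L_p$, take $x_n\in\mathcal F_0$ converging to $x$ in $L_p$. This sequence is Cauchy in $X$, and its limit is $x$ by the lower bound. Lower semicontinuity gives $\|x\|_*\le c_2\|x\|_p$. ∎

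**Lemma 2.4.** *A surjective isometry $T$ between quasi-normed spaces is real-affine.*

*Proof.* The proof of the Mazur–Ulam theorem by Väisälä and Nica [V, N] applies. Fix $x,y$, let $m=(x+y)/2$, and put
$$\operatorname{def}(T)=\|Tm-\tfrac12(Tx+Ty)\|\le\tfrac K2\|x-y\|,$$
where $K$ is valid for both spaces. The surjective isometry $T'v=T^{-1}(Tx+Ty-Tv)$ interchanges $x$ and $y$, and $\operatorname{def}(T')=2\operatorname{def}(T)$. Iteration forces $\operatorname{def}(T)=0$. A continuous map that preserves midpoints is real-affine. ∎

## 3. Generators of isometry groups

In this section $Z$ is any real quasi-Banach space with a lower semicontinuous quasi-norm.

By the Aoki–Rolewicz theorem [KPR], $Z$ has an equivalent $\kappa$-norm for some $0<\kappa\le1$. The associated operator quasi-norm $\|\cdot\|_{op}$ is complete and submultiplicative, and $\|\cdot\|_{op}^\kappa$ is subadditive. So exponentials, and logarithms near $1$, are defined by their power series. Put $\operatorname{spr}(A)=\lim_n\|A^n\|_{op}^{1/n}$.

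Let $G$ be the group of real-linear surjective isometries of $Z$. It is bounded for $\|\cdot\|_{op}$. Put
$$\mathfrak g(Z)=\{A\text{ bounded and real-linear}:\ e^{tA}\in G\text{ for all }t\in\mathbb R\}.$$

**Lemma 3.1.** *The set $\mathfrak g(Z)$ is a closed real Lie algebra, invariant under conjugation by $G$.*

*Proof.* Suppose $A_n\to A$ and $e^{A_n}\in G$. Lower semicontinuity shows that both $e^{A}$ and $e^{-A}$ are contractions, so $e^A\in G$. In particular $\mathfrak g(Z)$ is closed.

For $A,B\in\mathfrak g(Z)$ we have $n\log(e^{tA/n}e^{tB/n})=t(A+B)+O(1/n)$. The exponential of the left side lies in $G$, so $A+B\in\mathfrak g(Z)$. Invariance under conjugation is clear, and $[A,B]=\lim_{t\to0}(e^{tA}Be^{-tA}-B)/t$. ∎

**Lemma 3.2.** *There is a constant $C$ such that $\|S\|_{op}\le C\operatorname{spr}(S)$ for all $S\in\mathfrak g(Z)$. If $S\in\mathfrak g(Z)$ and $\operatorname{spr}(S)<1/10$, then every real polynomial $F$ satisfies*
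$$\operatorname{spr}(F(S))\le\max_{-1\le t\le1}|F(it)|.$$

*Proof.* Assume $\operatorname{spr}(S)<1/10$. Cauchy's estimates give $\|F(S)\|_{op}\le C_S\max_{|\zeta|\le1/10}|F(\zeta)|$ for entire $F$ with real coefficients. On this disc $|1-e^\zeta|<1/8$. Hence $W=1-e^S$ satisfies
$$\|W^k\|_{op}\le C_S8^{-k},\qquad S=-\sum_{k\ge1}W^k/k. \tag{2}$$

Let $\mathcal A$ be the real algebra of smooth $2\pi$-periodic functions $g$ with $g(-t)=\overline{g(t)}$. Their Fourier coefficients are real. Define a unital homomorphism on $\mathcal A$ by
$$\pi(g)=\sum_{n\in\mathbb Z}\hat g(n)e^{nS}.$$
Fix an integer $m>1/\kappa$. Since $G$ is bounded, $\|\pi(g)\|_{op}\le C_1\|g\|_{C^m}$ with $C_1$ *independent of $S$*.

Let $\omega(t)=1-e^{it}$, so that $\pi(\omega)=W$. Fix an even $\sigma\in\mathcal A$ with $0\le\sigma\le1$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\pi]$. On the support of $1-\sigma$ we have $|\omega|>1/5$. Therefore
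$$\|\pi(1-\sigma)\|_{op}=\|\pi((1-\sigma)\omega^{-k})\,W^k\|_{op}=O(k^m5^k8^{-k}),$$
and so $\pi(\sigma)=1$.

On the support of $\sigma$ we have $|\omega|\le1/2$. So $-\sum_k\sigma\omega^k/k$ converges in $C^m$ to the function $g_0$ given by $g_0(t)=it\sigma(t)$ for $|t|\le\pi$. By (2), $S=\pi(g_0)$.

Thus $\|S\|_{op}\le C_1\|g_0\|_{C^m}$, and scaling gives the first claim. The second follows from $F(S)^k=\pi((F\circ g_0)^k)$, since $\|g^k\|_{C^m}^{1/k}\to\|g\|_\infty$ for smooth $g$. ∎

**Lemma 3.3 (rotation lemma).** *Let $Z=Z_1\oplus Z_2\oplus Z_3$ with closed summands. Let $S,I\in\mathfrak g(Z)$ satisfy*
$$SZ_1\subset Z_2,\quad SZ_2\subset Z_1,\quad SZ_3=0,\qquad IS=-SI,\quad I^2S=-S.$$
*Then for every $x\in SZ_2$ there is $x'\in Z_2$ such that*
$$\|\xi x+\eta x'+h\|=\big\|\sqrt{\xi^2+\eta^2}\,x+h\big\|\qquad(\xi,\eta\in\mathbb R,\ h\in Z_3).$$

*Proof.* We have $[I,S]=2IS$. For odd $n$,
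$$[IS,S^n]=2IS^{n+1},\qquad[IS^{n+1},S]=2IS^{n+2},\qquad[I,IS^{n+2}]=-2S^{n+2}.$$
By induction, all odd powers of $S$ lie in $\mathfrak g(Z)$.

Rescale $S$ so that $\operatorname{spr}(S)<1/10$. For an odd real polynomial $\phi(t)=\sum_kc_kt^{2k+1}$, put
$$\phi[S]=\sum_k(-1)^kc_kS^{2k+1}\in\mathfrak g(Z).$$
The two parts of Lemma 3.2 give $\|\phi[S]\|_{op}\le C\max_{[-1,1]}|\phi|$. So $\phi\mapsto\phi[S]$ extends continuously to all odd continuous real functions on $[-1,1]$. Each $\phi[S]$ lies in $\mathfrak g(Z)$, maps $Z_1$ into $Z_2$ and $Z_2$ into $Z_1$, and vanishes on $Z_3$. Moreover,
$$\phi_1[S]\,\phi_2[S]\,\phi_3[S]=-(\phi_1\phi_2\phi_3)[S]. \tag{3}$$

Write $x=Sy$ with $y\in Z_2$. Put
$$\phi_n(t)=\max\{-1,\min\{1,nt\}\},\qquad\psi_n(t)=\operatorname{sgn}(t)\,(|t|-1/n)_+,$$
and let $A_n=\phi_n[S]$ and $x_n=\psi_n[S]y$. Then $x_n\to x$. Since $\phi_n^2\psi_n=\psi_n$, (3) gives $A_n^2x_n=-x_n$. Hence, for $h\in Z_3$,
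$$e^{\theta A_n}(x_n+h)=x_n\cos\theta+A_nx_n\sin\theta+h.$$

Let $\gamma(t)=t^{1/3}$. By (3), $S=-\gamma[S]^3$ and $A_nx=(\phi_n\gamma^2)[S]\,\gamma[S]y$. The functions $\phi_n\gamma^2$ converge uniformly, so $A_nx$ converges to some $x'\in Z_2$. As the $A_n$ are uniformly bounded, also $A_nx_n\to x'$.

Put $x_\theta=x\cos\theta+x'\sin\theta$. Since the operators $e^{\pm\theta A_n}$ are isometries, we obtain
$$e^{\theta A_n}(x+h)\to x_\theta+h,\qquad e^{-\theta A_n}(x_\theta+h)\to x+h.$$
Lower semicontinuity, used twice, gives $\|x_\theta+h\|=\|x+h\|$. Homogeneity finishes the proof. ∎

## 4. Proof of Theorem B

For a symmetric space $X$, write $\mathfrak g(X)$ for $\mathfrak g(X,\|\cdot\|_*)$. By Lemma 2.1,
$$L_a\in\mathfrak g(X)\iff a^*=-a\iff R_a\in\mathfrak g(X). \tag{4}$$

Multiplication by $i$ is an isometry. So if $D\in\mathfrak g(X)$, its complex-linear part $\frac12(D-iDi)$ and its conjugate-linear part $\frac12(D+iDi)$ both lie in $\mathfrak g(X)$. Call $D$ *pure* if it is complex-linear or conjugate-linear.

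A *cross block* of $D$ is an operator $L_eR_fDL_{e'}R_{f'}$, where $e,f,e',f'$ are projections with $ee'=ff'=0$.

**Proposition 4.1.** *Let $\mathcal M$ be any semifinite algebra, and suppose that a pure $D\in\mathfrak g(X)$ has a nonzero cross block. Then there are $\tau$-finite projections $e\sim f$ and $e'\sim f'$ with $ee'=ff'=0$, and a nonzero partial isometry $v\in e\mathcal Mf$, with the following property. For each $x\in e\mathcal Me\,v$ there is $x'\in e'Xf'$ such that*
$$\|\xi x+\eta x'+h\|_*=\big\|\sqrt{\xi^2+\eta^2}\,x+h\big\|_* \tag{5}$$
*for all $\xi,\eta\in\mathbb R$ and all $h\in(1-e-e')X(1-f-f')$.*

*The four projections may be taken of arbitrarily small trace if $\mathcal M$ is atomless, and minimal if $\mathcal M$ is atomic.*

*Proof.* *Step 1: isolating the block.* Take any projections with $ee'=ff'=0$. Put $P=L_eR_f$ and $Q=L_{e'}R_{f'}$, and let
$$Z_1=PX,\quad Z_2=QX,\quad Z_3=(1-e-e')X(1-f-f'),\quad Z=Z_1\oplus Z_2\oplus Z_3.$$
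The operation $A\mapsto\frac12(A-VAV)$ preserves $\mathfrak g(X)$ for each of $V=L_{1-2e},\,L_{1-2e'},\,R_{1-2f},\,R_{1-2f'}$. Applying all four operations to $D$ gives
$$PDQ+QDP+L_eR_{f'}DL_{e'}R_f+L_{e'}R_fDL_eR_{f'}\in\mathfrak g(X).$$
The last two terms vanish on $Z$. Hence $S=PDQ+QDP$ belongs to $\mathfrak g(Z)$.

If one of $PDQ$ and $QDP$ vanishes, then $e^{tS}=1+tS$. This is bounded in $t$, so $S=0$. Therefore
$$PDQ\ne0\iff QDP\ne0. \tag{6}$$

*Step 2: shrinking the projections.* Suppose $x_0=PDQy\ne0$, with polar decomposition $v_0|x_0|$. Take any nonzero projection $f_0\le r(x_0)$ and put $e_0=v_0f_0v_0^*$. Then $e_0x_0f_0=v_0f_0|x_0|f_0\ne0$. So we may replace $(e,f)$ by the equivalent pair $(e_0,f_0)$, with $f_0$ of the required size.

By (6), we may shrink $(e',f')$ in the same way, and after that still $PDQ\ne0$.

*Step 3: rotation.* For a unitary $U\in e\mathcal Me$, conjugate $S$ by the isometry $L_{U+1-e}$ of $Z$. Such unitaries span $e\mathcal Me$ over $\mathbb R$. Hence
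$$S_a=L_aPDQ+QDPL_{a^*}\in\mathfrak g(Z)\qquad(a\in e\mathcal Me).$$
On $Z$ we have $P=L_e$ and $Q=L_{e'}$, so $iP,iQ\in\mathfrak g(Z)$. Take $I=i(P-Q)$ if $D$ is complex-linear, and $I=i(P+Q)$ if $D$ is conjugate-linear. Then $S_a$ and $I$ satisfy the hypotheses of Lemma 3.3.

Choose $x_0=PDQy\ne0$. By the polar decomposition and the spectral theorem, there is $a_0\in e\mathcal Me$ such that $v=a_0x_0$ is a nonzero partial isometry. For $a\in e\mathcal Me$ we have $av=S_{aa_0}Qy$. Lemma 3.3 gives (5). ∎

**Proposition 4.2.** *If $\mathcal M$ is resonant and a pure $D\in\mathfrak g(X)$ has a nonzero cross block, then $X$ is Euclidean.*

*Proof.* Keep the notation above. The projections $e+e'$ and $f+f'$ are finite and equivalent, so their complements are equivalent. Thus every finite orthogonal family of positive elements of $\mathcal F$ supported by $1-f-f'$ has an orthogonal copy in $Z_3$ with the same singular values. Let $\xi,\eta>0$ and $\zeta=\sqrt{\xi^2+\eta^2}$.

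*Atomless case.* Fix $0<\varepsilon<\tau(1)/2$ and take the four projections of trace at most $\varepsilon$. For $0<s\le\tau(l(v))$, choose $x\in e\mathcal Me\,v$ with $\mu(x)=\chi_s$, and let $x'$ be as in (5).

Let $g$ be a step function with $\ell(g)+s\le\tau(1)-2\varepsilon$. Choose orthogonal $\tilde x,h\in Z_3$ distributed as $\chi_s$ and $g$. Using (5), then Lemma 2.2, then (5) again, we get
$$\|\zeta x+h\|_*=\|\eta x'+\xi x+h\|_*=\|\eta x'+\xi\tilde x+h\|_*=\|\eta x+\xi\tilde x+h\|_*.$$
This eliminates $x'$, and says that
$$\|\zeta\chi_s\oplus g\|_*=\|\xi\chi_s\oplus\eta\chi_s\oplus g\|_*. \tag{7}$$
By induction, every $g=\bigoplus_{j=1}^nc_j\chi_s$ with $ns\le\tau(1)-2\varepsilon$ satisfies
$$\|g\|_*=\Big(\sum_jc_j^2\Big)^{1/2}\|\chi_s\|_*=\frac{\|\chi_s\|_*}{\sqrt s}\,\|g\|_2.$$
Any two basic functions have this form for a common $s$, if we first choose $\varepsilon$ and then $s$ small enough. So $\|g\|_*/\|g\|_2$ is constant on basic functions.

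*Atomic case.* Take the projections minimal, of trace $s$, and take $x=v$. The space $e'Xf'$ is one-dimensional and $\|x'\|_*=\|x\|_*$. So $x'$ is a minimal partial isometry. Then (5) is exactly (7) for all basic $g$ with $\ell(g)+2s\le\tau(1)$, and the same induction applies.

In both cases Lemma 2.3 gives $X=L_2$ and $\|\cdot\|_*=c\|\cdot\|_2$. ∎

Call $X$ *rigid* if $\mathfrak g(X)=\{L_a+R_b:\ a^*=-a,\ b^*=-b\}$.

**Proposition 4.3.** *Let $\mathcal M$ be any semifinite algebra. If all cross blocks of all pure $D\in\mathfrak g(X)$ vanish, then $X$ is rigid.*

*Proof.* Let $D\in\mathfrak g(X)$ be pure. For projections $e,f$, the operator $[R_f,[L_e,D]]$ is a signed sum of four cross blocks. By the spectral theorem,
$$[R_b,[L_a,D]]=0\qquad(a=a^*,\ b=b^*). \tag{8}$$

*Suppose $D$ is complex-linear.* Then (8) holds for all $a,b\in\mathcal M$. By Lemma 2.1, $[D,L_a]=L_{\delta(a)}$ for some map $\delta$, which is a derivation of $\mathcal M$. Every derivation of a von Neumann algebra is inner [Sa], so $\delta=[c,\cdot\,]$.

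By (4) and Lemma 3.1, $\delta$ preserves skew-adjointness. Hence also $\delta=[-c^*,\cdot\,]$, and we may take $c$ skew-adjoint. Now $D-L_c\in\mathfrak g(X)$ commutes with all left multiplications. By Lemma 2.1 and (4), it equals $R_d$ with $d$ skew-adjoint.

*Suppose $D$ is conjugate-linear.* We show that $D=0$. Let $z_0$ be the largest central projection for which $z_0\mathcal M$ is abelian.

We claim that a conjugate-linear $A$ commuting with all $R_b$, $b=b^*$, has range in $z_0X$. Let $k=[b,b']$ with $b,b'$ self-adjoint. Then $A$ commutes with $R_k$. It also commutes with $iR_k=R_{ik}$, because $ik$ is self-adjoint. Conjugate-linearity forces $R_kA=0$. The supremum of the supports of these $k$ is unitarily invariant, hence central, and its complement is abelian. This proves the claim. The same claim holds for left multiplications.

Apply the claim to $[L_a,D]$, using (8). It shows that $L_{1-z_0}D$ commutes with all $L_a$, $a=a^*$. The left-hand version then gives $L_{1-z_0}D=0$. Also $L_{z_0}DL_{1-z_0}=0$, since this is a cross block. So $D=L_{z_0}DL_{z_0}$.

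On $z_0X$ left and right multiplications agree. There, the vanishing of cross blocks says that $D$ commutes with multiplication by every projection. Lemma 2.1, applied to $x\mapsto D(x^*)$, gives $Dx=mx^*$ with $m\in z_0\mathcal M$. Then $e^{tD}+e^{-tD}=2L_{\cosh(t|m|)}$ is bounded in $t$, so $m=0$. ∎

Propositions 4.2 and 4.3 show that a non-Euclidean symmetric space over a resonant algebra is rigid. Real-linear surjective isometries preserve $\|\cdot\|_*$, so this proves necessity in Theorem B. Sufficiency follows from $e^{t(L_a+R_b)}x=e^{ta}xe^{tb}$. ∎

## 5. Proof of Theorem A

The next lemma uses an idea from [So, HS]: a product of two operators of the form $L_c+R_d$ is rarely of that form.

**Lemma 5.1.** *Let $Y$ be a symmetric space over $\mathcal N$, and let $\mathcal B\subset L_{\mathcal N}+R_{\mathcal N}$ be an algebra of operators on $Y$. Then $\mathcal B\subset L_{\mathcal Nq}+R_{\mathcal N(1-q)}$ for some central projection $q$.*

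*Proof.* For $c\in\mathcal N$, let $n(c)$ be the supremum of the central supports of the commutators $[c,s]$, $s\in\mathcal N$. Then $c(1-n(c))$ is central.

Let $L_c+R_d$ and $L_{c'}+R_{d'}$ belong to $\mathcal B$. Their product lies in $L_{\mathcal N}+R_{\mathcal N}$, so its double commutator with $L_s$ and $R_t$ vanishes. That is,
$$[c,s]\,y\,[d',t]+[c',s]\,y\,[d,t]=0\qquad(s,t\in\mathcal N,\ y\in Y).$$
Recall that $aYb=0$ implies $a\mathcal Nb=0$, and then $a$ and $b$ have orthogonal central supports. Taking the two operators equal gives $n(c)n(d)=0$. Multiplying the identity by $n(c)$ therefore removes its second term, and gives $n(c)n(d')=0$.

Let $q$ be the supremum of all the $n(c)$ that occur. Then $c(1-q)$ and $dq$ are always central. Hence $L_c+R_d=L_{(c+d)q}+R_{(c+d)(1-q)}$. ∎

**Proposition 5.2.** *Every surjective isometry $T:X\to Y$ between rigid symmetric spaces over arbitrary semifinite algebras has the form (1), with $z=1$ if $T$ is complex-linear.*

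*Proof.* *Step 1: reduction to complex-linear maps.* By Lemma 2.4 we may assume that $T$ is real-linear. Then $T\mathfrak g(X)T^{-1}=\mathfrak g(Y)$.

Multiplication by $i$ is central in $\mathfrak g(Y)$, so $T^{-1}iT$ is central in $\mathfrak g(X)$. By rigidity it is complex-linear, and so it commutes with all $L_a$ and $R_b$. By Lemma 2.1 it is multiplication by a central element with square $-1$. This element is $i(2z-1)$ for a central projection $z$.

The map $C(x)=zx+(1-z)x^*$ is an involutive isometry of $X$, and $TC$ is complex-linear. So we may assume that $T$ is complex-linear.

*Step 2: $T$ is a bimodule map.* The map $\Theta(A)=TAT^{-1}$ carries $L_{\mathcal M}+R_{\mathcal M}$ onto $L_{\mathcal N}+R_{\mathcal N}$. Apply Lemma 5.1 to $\Theta(L_{\mathcal M})$, and replace the summand $\mathcal N(1-q)$ by its opposite algebra. This does not change $Y$ or its quasi-norm, and now $\Theta(L_{\mathcal M})\subset L_{\mathcal N}$.

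Take commutants using Lemma 2.1, and apply Lemma 5.1 again. For some central projection $q'$ we get
$$R_{\mathcal N}\subset\Theta(R_{\mathcal M})\subset L_{\mathcal Nq'}+R_{\mathcal N(1-q')}.$$
On $q'Y$ every right multiplication is thus a left multiplication. So $\mathcal Nq'$ is abelian, and the last space equals $R_{\mathcal N}$. Hence $\Theta(R_{\mathcal M})=R_{\mathcal N}$. Taking commutants gives $\Theta(L_{\mathcal M})=L_{\mathcal N}$.

Thus there are algebra isomorphisms $\alpha,\beta:\mathcal M\to\mathcal N$ with
$$T(axb)=\alpha(a)\,T(x)\,\beta(b).$$
By (4) they preserve skew-adjointness, so they are $*$-isomorphisms.

*Step 3: the unitary and the weight.* For a $\tau$-finite projection $e$, let $y_e=T(e)$, with polar decomposition $u_e|y_e|$. For $a\in e\mathcal Me$ we have
$$T(a)=\alpha(a)y_e=y_e\beta(a).$$
Injectivity of $T$ gives $l(y_e)=\alpha(e)$ and $r(y_e)=\beta(e)$. Taking $a$ unitary in $e\mathcal Me$ shows that $|y_e|$ is affiliated with the centre of $\beta(e)\mathcal N\beta(e)$. So $|y_e|=\beta(w_ee)$ for a unique positive $w_e$ that is affiliated with the centre of $\mathcal M$ and whose support is the central support $c(e)$ of $e$.

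If $e\le f$, then $y_e=y_f\beta(e)$. Uniqueness of the polar decomposition gives $u_e=u_f\beta(e)$ and $w_e=w_fc(e)$. So there is a nonsingular positive central $w$ with $w_e=wc(e)$ for all $e$. Also, $u_e$ converges strongly to an isometry $u$ with $u\beta(e)=u_e$. Its range projection dominates every $\alpha(e)$, so $u$ is unitary.

We now have $T(a)=u\beta(wa)$ for $a\in\mathcal F$. Let $x\in X$. For every $\tau$-finite projection $f$ with $xf$ bounded,
$$T(x)\beta(f)=T(xf)=u\beta(wx)\beta(f).$$
These $f$ have supremum $1$, so $T(x)=u\beta(wx)$.

In the original multiplication of $\mathcal N$, this reads $T(x)=uJ(wx)$, where $J(a)=q\beta(a)+(1-q)u^*\beta(a)u$. This $J$ is a Jordan $*$-isomorphism. ∎

*Proof of Theorem A.* The space $X$ is rigid by Section 4. It has complex dimension at least two, since one-dimensional spaces are Euclidean.

If $Y$ were Euclidean, Lemma 2.4 would make $(X,\|\cdot\|_*)$ a real Hilbert space. Then $\mathfrak g(X)$ would contain an operator whose range is the real span of two complex-linearly independent vectors. Such an operator is not complex-linear, contradicting rigidity. So $Y$ is rigid too, and Proposition 5.2 applies. ∎

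## 6. Proof of Theorem C

We may assume that $T(x)=J(wx)$. Since $\nu\circ J$ is a faithful normal semifinite trace, $\nu\circ J=\tau(\rho\,\cdot)$ for a positive nonsingular $\rho$ affiliated with the centre of $\mathcal M$.

If $\mathcal M$ is atomic, then $J$ maps minimal projections to minimal projections. So $\rho$ is a scalar. The equality $\|e\|=\|J(we)\|$ for minimal $e$ shows that $w$ is a scalar as well.

Let $\Sigma\subset(0,\infty)^2$ be the support of the joint spectral measure of $(w,\rho)$. For $(w_j,\rho_j)\in\Sigma$ and $\eta>1$, let $z_j\ne0$ be the spectral projection on which both $w/w_j$ and $\rho/\rho_j$ lie in $(\eta^{-1},\eta)$. Every $\tau$-finite projection $e\le z_j$ satisfies
$$\eta^{-1}w_j\,\chi_{\eta^{-1}\rho_j\tau(e)}\le\mu(Te)\le\eta w_j\,\chi_{\eta\rho_j\tau(e)}. \tag{9}$$

If $\Sigma$ is a single point, alternative 1 holds. So assume that $\mathcal M$ is atomless and that $(w_1,\rho_1)\ne(w_2,\rho_2)$ lie in $\Sigma$. Put $a=w_2/w_1$ and $b=\rho_2/\rho_1$.

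**Claim.** *For $k\in\mathbb Z$, $0<\theta<1$ and $c,s>0$,*
$$\|\theta a^kc\,\chi_{\theta b^ks}\oplus g\|\le\|c\chi_s\oplus g\|, \tag{10}$$
*whenever both step functions have length less than $\tau(1)$.*

First let $k=1$, take $\eta=\theta^{-1/2}$, and fix $m<\tau(1)$. Let $s$ be small. Choose $e_1\le z_1$ and $e_2\le z_2$ of traces $\theta bs$ and $s$. Any $g$ with $\ell(g)\le m$ is realized by a positive $h$ orthogonal to both.

By (9), $\mu(T(\theta ac\,e_1))\le\mu(T(ce_2))$. The map $T$ preserves orthogonality of positive elements, so
$$\mu(T(\theta ac\,e_1+h))\le\mu(T(ce_2+h)).$$
This proves (10) for all sufficiently small $s$, uniformly in $c$ and in $g$ of length at most $m$.

For general $s$, cut $c\chi_s$ into small equal steps and replace them one at a time. All intermediate lengths lie between the initial and final lengths. Interchanging the two points of $\Sigma$ gives $k=-1$. Iterating with $\theta^{1/|k|}$ gives all $k\ne0$, and $k=0$ is trivial. The claim follows.

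Put $\varphi(s)=\|\chi_s\|$. This function is nondecreasing and $\varphi(2s)\le2K\varphi(s)$. Taking $\theta=1/2$ and $g=0$ in (10) gives
$$a^k\varphi(b^ks)\le4K\varphi(s)\qquad(k\in\mathbb Z;\ s,\,b^ks<\tau(1)). \tag{11}$$
If $b=1$, this forces $a=1$, which is excluded. So we may assume $b>1$. Monotonicity of $\varphi$ then forces $a\le1$. Write $a=b^{-1/p}$ with $0<p\le\infty$.

Using (11) for both signs of $k$, we obtain $\varphi(s)\asymp s^{1/p}$ on $(0,\tau(1))$. In particular, $p$ does not depend on the two chosen points. Since $w_1\rho_1^{1/p}=w_2\rho_2^{1/p}$, the operator $w\rho^{1/p}$ is a scalar. Thus $T$ is a multiple of an isometry for $\|\cdot\|_p$.

It remains to show that $X$ is of type $L_p$. If $p=\infty$, this follows at once from $\varphi\asymp1$.

Let $p<\infty$, and let $g=\bigoplus_jc_j\chi_{s_j}$ be basic. Changing each $c_j$ by a factor of at most $1/a$, we may assume $c_j=Ma^{k_j}$ with integers $k_j\ge0$. Put $t=\sum_jb^{-k_j}s_j$, so that $\|g\|_p=Mt^{1/p}$.

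Apply (10) with $\theta=1/2$ and $k=-k_j$ to each step of $g$. Separately, apply it with $k=k_j$ to each step of $M\chi_t=\bigoplus_jM\chi_{b^{-k_j}s_j}$. No intermediate length exceeds $\ell(g)$. We get
$$\tfrac M2\,\varphi(t/2)\le\|g\|\le4K\Big\|\bigoplus_j\tfrac12c_j\chi_{s_j/2}\Big\|\le4KM\varphi(t).$$
So $\|g\|\asymp\|g\|_p$ for basic $g$, and Lemma 2.3 completes the proof. ∎

## 7. Marcinkiewicz spaces and classification

*Proof of Theorem D.* Convergence in $M_\Phi$ implies convergence in measure, and $\mu(t;\cdot)$ is lower semicontinuous for convergence in measure [FK, Lemma 3.4]. So $\|\cdot\|_*=\|\cdot\|$.

Suppose a pure generator has a nonzero cross block. Take $x=v$ and $x'$ as in Proposition 4.1, and put $m=\tau(f+f')$. For $\xi>0$ we have $\mu(x'+\xi x)\le\max\{\mu(x'),\xi\chi_m\}$. Together with (5), this gives
$$\sqrt{1+\xi^2}\,\|x'\|=\|x'+\xi x\|\le\max\{\|x'\|,\ \xi\Phi(m)\}.$$
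Since $\|x'\|=\|x\|>0$, this fails for small $\xi$. By Proposition 4.3, $M_\Phi$ is rigid, and Proposition 5.2 gives (1).

For weak $L_p$, we may again take $T(x)=J(wx)$. Inequality (9) holds over any semifinite algebra. Letting $\eta\downarrow1$ in it gives $w^p\rho=1$. So $T$ also preserves $\|\cdot\|_p$. For every $\tau$-finite projection $e$, therefore,
$$\|Te\|_{p,\infty}=\tau(e)^{1/p}=\|Te\|_p.$$

For $0\ne y\in L_p$, the function $t\mu(t;y)^p$ tends to $0$ at $0$ and at $\infty$. So its supremum equals $t_0\mu(t_0-;y)^p$ for some $t_0$. This equals $\|y\|_p^p$ only if $\mu(y)$ is a multiple of $\chi_{t_0}$.

Hence $we$ is a scalar multiple of $e$ for every $\tau$-finite $e$. These projections increase to $1$, so $w$ is a scalar, and so is $\rho=w^{-p}$. The converse follows from the identity
$$\mu(t;uJ(x))=\mu(t/\lambda;x)\qquad\text{when }\nu\circ J=\lambda\tau. \tag{12}$$
∎

A symmetric quasi-Banach function space $E$ on $(0,\tau(1))$ defines the symmetric space $E(\mathcal M,\tau)=\{x:\mu(x)\in E\}$, with quasi-norm $\|\mu(x)\|_E$; see [Su].

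**Corollary 7.1 (isometric classification).** *Let $\mathcal M$ and $\mathcal N$ be atomless. Let $E$ and $F$ be symmetric function spaces on $(0,\tau(1))$ and $(0,\nu(1))$, with $E$ not of type $L_p$ for any $0<p\le\infty$. Then $E(\mathcal M,\tau)$ and $F(\mathcal N,\nu)$ are isometric if and only if there are scalars $w,\lambda>0$ such that:*

- *some Jordan $*$-isomorphism $J:\mathcal M\to\mathcal N$ satisfies $\nu\circ J=\lambda\tau$;*
- *the map $f\mapsto wf(\cdot/\lambda)$ is an isometry of $E$ onto $F$.*

*The surjective isometries are exactly the maps (1) formed with such $w$ and $J$.*

*Proof.* Combine Theorems A and C with (12). Over an atomless algebra, every nonnegative decreasing right-continuous function on $(0,\tau(1))$ is a singular value function. ∎

We record three consequences of Theorems A and C and this corollary.

1. **Mityagin's question.** Apart from spaces of type $L_p$, no symmetric quasi-Banach space over an atomless algebra with finite trace is isometric to one over an atomless algebra with infinite trace. Banach versions are in [F2, GH].

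2. **Lorentz spaces.** Let $0<p<\infty$, $0<q\le\infty$ and $q\ne p$. Give $L_{p,q}$ the quasi-norm $\|t^{1/p}\mu(t;x)\|_{L_q(dt/t)}$. Over atomless algebras, its linear surjective isometries are exactly the maps $\lambda^{-1/p}uJ$ with $\nu\circ J=\lambda\tau$. Indeed, the fundamental function rules out every type $L_r$ with $r\neq p$, and $L_{p,q}\ne L_p$.

3. **Sequence spaces and ideals.** Let $X$ be any non-Euclidean symmetric sequence space or ideal of $B(H)$. Its linear surjective isometries onto itself are exactly the maps $uJ$. For sequence spaces these are the permutations followed by unimodular multipliers. For ideals they are the maps $x\mapsto UxV$ and $x\mapsto Ux^{\mathsf t}V$ with $U,V$ unitary.
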